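\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

UDC 512.552.4 + 512.572

\medskip
\textbf{The product theorem for commutator ideals}

\textbf{in associative algebras of arbitrary finite rank}

\medskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\textbf{Abstract.} Let $T^{(n)}$ be the ideal generated by all commutators of length $n$ in the free associative algebra of rank $r$ over a field of characteristic $\ne2,3$. For all $r,m_1,\dots,m_k\ge2$ we find the largest $N$ such that $T^{(m_1)}\cdots T^{(m_k)}\subseteq T^{(N)}$. In particular,
$$T^{(m_1)}\cdots T^{(m_k)}\subseteq T^{(m_1+\dots+m_k-k+1)}\quad\text{whenever } k\ge r-1,$$
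and the bound $r-1$ is best possible. The case $r=3$ is Pchelintsev's product theorem. The inclusions hold over every commutative ring containing $\frac13$. As applications, for the relatively free algebra of rank $r$ with the identity $[x_1,\dots,x_n]=0$ we compute the nilpotency index of the commutator ideal and the least weight from which all polynomials vanish.

Bibliography: 17 titles.

\textit{Keywords:} Lie nilpotency, product theorem, proper polynomial, free Poisson algebra, Clifford algebra.

\section*{Introduction}

Scalars are taken from a nonzero commutative ring $K$ with 1, and associative algebras have a unit. The notation is as follows:

$F_r$ is the free associative algebra on $X=\{x_1,\dots,x_r\}$, $r\ge2$;

$[a_1,a_2]=a_1a_2-a_2a_1$ and $[a_1,\dots,a_n]=[[a_1,\dots,a_{n-1}],a_n]$;

$V^{(n)}$ is the span of all $[a_1,\dots,a_n]$ with $a_i\in F_r$, and $T^{(n)}$ is the ideal generated by $V^{(n)}$; for $n\le1$ both are equal to $F_r$;

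$F_r^{(n)}=F_r/T^{(n)}$ is the relatively free Lie nilpotent algebra;

$L\subset F_r$ is the free Lie algebra on $X$, and $L'=[L,L]$;

$m_1,\dots,m_k\ge2$ are integers, $M$ is their sum, and $\varepsilon$ is the number of even integers among them.

We look for the largest $N$ such that
$$T^{(m_1)}\cdots T^{(m_k)}\subseteq T^{(N)}.$$
Such an inclusion in $F_r$ is inherited by every algebra with $r$ generators.

S.A. Jennings [1] showed that each $T^{(n)}$ contains a power of $T^{(2)}$. V.N. Latyshev [2] proved that $T^{(m)}T^{(n)}\subseteq T^{(m+n-2)}$. If $m$ or $n$ is odd, the index on the right can be raised to $m+n-1$; see [3]--[5] for $\frac16\in K$ and [6] for $\frac13\in K$. G.~Deryabina and A.~Krasilnikov [7], [8] completed the determination of $N$ for the free algebra of \emph{infinite} rank when $\frac16\in K$. Their examples use $M$ generators.

For a fixed rank the problem was posed by R.R. Dangovski [9]. Working in characteristic 0, he proved that $N\le M-k+1$, with equality for $r=2$. He also conjectured the answer for $r=3$, and for $m_1=\dots=m_k=2$ in every rank. S.V. Pchelintsev [10] settled the case $r=3$ by proving the \emph{product theorem} $T^{(m)}T^{(n)}\subseteq T^{(m+n-1)}$ in $F_3$ in characteristic $\ne2,3$. In [11] he extended it to arbitrary rings of scalars.

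Here the problem is solved for all ranks. Let $\rho$ be the largest integer such that
$$\rho\le\min\{r,\,k+\varepsilon\},\qquad \rho\equiv M \pmod 2.$$
We prove that if $\frac16\in K$, then the required number is
\begin{equation}\label{eq:N}
N=M+2-\max\{k+1,\ \rho\}.
\end{equation}
The inclusion itself (Theorem \ref{th:main}) needs only the condition
\begin{equation}\label{eq:star}
\tfrac13\in K\quad\text{or}\quad r\le3,
\end{equation}
and its sharpness (Theorem \ref{th:sharp}) needs only that $2$ is not nilpotent in $K$. Thus the value $M-k+1$ is attained in any rank $r$ as soon as there are $r-1$ factors. This cannot be obtained by iterating a result on two factors: we show that already in rank 4 the inclusion $T^{(m)}T^{(n)}\subseteq T^{(m+n-1)}$ fails for all even $m,n$.

The paper has five sections. In \S1 we collect the known facts that we need, with proofs. In \S2 we pass to the free Poisson algebra and introduce a subalgebra $J$, whose elements lift to the ideal $T^{(n)}$ prescribed by their weight. The main step is made in \S3: with coefficients in $J$, a product of $l$ commutators can be expressed through products of at most $\max\{1,r-l\}$ commutators of even degree (Theorem \ref{th:red}). Formula \eqref{eq:N} is proved in \S4.

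In \S5 we find the nilpotency index of the commutator ideal of $F_r^{(n)}$, and we see that the second conjecture from [9] mentioned above is false. We also show that the description of identities by weight, given in [10] for three variables, remains valid for five variables when $n$ is even.

\section{Factors of odd index and the weight of a polynomial}

\subsection{Preliminary lemmas.}

In this subsection \eqref{eq:star} is assumed. Its two lemmas are known: see [3]--[6], [8], [9], and [11] for $r\le3$. We use the standard relations $[V^{(i)},V^{(j)}]\subseteq V^{(i+j)}$ and $T^{(n)}=V^{(n)}F_r=F_rV^{(n)}$, and the identity
\begin{equation}\label{eq:leib}
[fg,a,b]=[f,a,b]g+f[g,a,b]+[f,a][g,b]+[f,b][g,a].
\end{equation}
A multilinear map is \emph{alternating} if it vanishes whenever two arguments coincide.

\begin{lemma}\label{l:two}
$[T^{(n)},F_r,F_r]\subseteq T^{(n+2)}$ for all $n\ge1$.
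\end{lemma}

\begin{proof}
Let $n\ge2$, $v\in V^{(n)}$, $w\in V^{(n-1)}$. We compute modulo $T^{(n+2)}$. Expanding $[v,ab,c]\equiv0$ gives $[v,a][b,c]+[v,b][a,c]\equiv0$. Hence $[v,a][b,c]$ is alternating in $a,b,c$, and \eqref{eq:leib} yields
\begin{equation}\label{eq:vb}
[bv,c,d]\equiv[vb,c,d]\equiv v[b,c,d].
\end{equation}
It remains to prove that $\psi(a,b,c,d):=[w,a][b,c,d]\equiv0$. By \eqref{eq:vb},
$$0\equiv[w,ab,c,d]\equiv\psi(a,b,c,d)+\psi(b,a,c,d),$$
so $\psi$ is alternating in its first three arguments. Putting $d=a$ in the Jacobi identity
$$\psi(a,b,c,d)+\psi(a,c,d,b)+\psi(a,d,b,c)=0,$$
we see that $\psi$ is alternating in all four. The same identity now gives $3\psi\equiv0$, which settles the case $\frac13\in K$.

Further, $[v,a'][[b,c],d]\equiv-[v,[b,c]][a',d]\equiv0$. Taking $v=[w,a]$, we obtain
$$\psi(aa',b,c,d)\equiv a\,\psi(a',b,c,d)+a'\psi(a,b,c,d).$$
Therefore it suffices to evaluate $\psi$ on generators. For $r\le3$ two of them coincide.
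\end{proof}

\begin{lemma}\label{l:odd}
a) If $i,j$ are odd, then $[T^{(n)},V^{(i)},V^{(j)}]\subseteq T^{(n+i+j)}$.

b) If $m$ is odd, then $T^{(n)}T^{(m)}+T^{(m)}T^{(n)}\subseteq T^{(n+m-1)}$.

c) $T^{(m_1)}\cdots T^{(m_k)}\subseteq T^{(M-k+2-\max\{1,\varepsilon\})}$.
\end{lemma}

\begin{proof}
Commutation with an element of $V^{(i)}$ is a linear combination of compositions of $i$ inner derivations. So Lemma \ref{l:two} implies a), and also $[T^{(n)},V^{(i)}]\subseteq T^{(n+i)}$ for even $i$. For $m\ge3$, part b) follows from
$$f[v,a]=[v,fa]-[v,f]a,\qquad [v,a]f=[v,af]-a[v,f],$$
where $f\in T^{(n)}$, $v\in V^{(m-1)}$. To get c), decrease all the even indices but one by 1 and apply b).
\end{proof}

\subsection{The weight.}

The homogeneous components of $L$ are free $K$-modules and $F_r$ is the enveloping algebra of $L$, so the Poincar\'e--Birkhoff--Witt (PBW) theorem applies [12]. Following [10], we assign the \emph{weight} $d-l+1$ to a product of $l$ homogeneous elements of $L$ of total degree $d$. Let $W^{(n)}$ be the span of the products of weight $\ge n$. It is an ideal, and the PBW basis elements of weight $\ge n$ form its basis.

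\begin{lemma}\label{l:wt}
a) $T^{(n)}\subseteq W^{(n)}$.

b) The ideal $W^{(m_1)}\cdots W^{(m_k)}$ is spanned by elements $c_1\cdots c_l\,g$, where $g\in F_r$, the $c_i\in L'$ are homogeneous, $l\ge k$, and $\sum\deg c_i-l\ge M-k$.
\end{lemma}

\begin{proof}
The Leibniz rule gives $[W^{(n)},F_r]\subseteq W^{(n+1)}$, whence a). The ideal in b) is spanned by products of weight $\ge M-k+1$ with at least $k$ factors from $L'$. Move the factors $x\in X$ to the right by the rule $xc=cx-[c,x]$. This preserves the number of factors from $L'$ and does not decrease the weight.
\end{proof}

\section{The subalgebra $J$ of the free Poisson algebra}

\subsection{Elementary operators.}

The symmetric algebra $S(L)$, with the bracket $\{\ ,\ \}$ extending that of $L$, is the free Poisson algebra on $X$. It is the graded algebra associated with the weight filtration; this point of view goes back to [13]. Iterated brackets are normed as before. Put
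$$P=S(L')=\bigoplus_l P_l,\qquad P_l=S^l(L'),$$
so that $S(L)=K[X]\otimes P$. Elements of $P_l$ have \emph{length} $l$. The word \emph{degree} refers to the degree in $X$.

Let $O$ and $E$ be the sums of the components of $L$ of odd and of even degree respectively. Note that $E=\{O,O\}=\sum_{x\in X}\{O,x\}$ and $O\cap L'=\{O,O,O\}$. Put
$$\langle f,g;a,b\rangle=\{f,a\}\{g,b\}+\{f,b\}\{g,a\}.$$
Then
\begin{equation}\label{eq:pleib}
\{fg,a,b\}=\{f,a,b\}g+f\{g,a,b\}+\langle f,g;a,b\rangle .
\end{equation}

\begin{definition*}
The following operators on $P$, with parameters $a,b,c\in O$, are called \emph{elementary}:
\begin{align*}
\alpha(f)&=f\{a,b,c\}, & \beta(f)&=f\{a,b\}\{c,b\},\\
\gamma(f)&=\{f,b\}\{a,b\}, & \delta(f)&=\{f,a,b\}.
\end{align*}
Put $\chi(\alpha)=\chi(\beta)=0$ and $\chi(\gamma)=\chi(\delta)=1$. For $s\ge0$ let $J_s$ be the span of the elements $\lambda_j\cdots\lambda_1(1)$, where $j\ge0$, the $\lambda_i$ are elementary, and $\sum\chi(\lambda_i)\le s$. Put
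$$J=\bigcup_sJ_s,\qquad H_n=J+JE+\dots+JE^n .$$
For negative indices $J_s$ and $H_n$ are zero.
\end{definition*}

Similar expressions are used in [14] to generate the ideals $T^{(n)}$. Products of two commutators with a common last entry are studied in [2] and [15].

Since $\langle f,b;b,a\rangle=-\{f,b\}\{a,b\}$, the operators $\beta$ and $\gamma$ have the same spans as their linearizations
\begin{equation}\label{eq:lin}
f\mapsto f\langle a,c;b,b'\rangle,\qquad f\mapsto\langle f,a;b,b'\rangle .
\end{equation}
In the linearized operators all parameters can be taken to be Lie monomials. Hence $J_s$, $J_sE^n$ and $H_n$ are graded by degree and by length, and have spanning sets independent of $K$. Multiplication by an element of $O\cap L'$ preserves $J_s$. A homomorphism of free Lie algebras sending the generators to odd elements maps $J$ into $J$ and $H_n$ into $H_n$.

\begin{lemma}\label{l:sub}
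$J$ is closed under multiplication.
\end{lemma}

\begin{proof}
For $p,f\in S(L)$ put $R_p(f)=pf$ and $D_p(f)=\{f,p\}$. Let $\mathcal B$ be the algebra of all linear operators on $S(L)$ that preserve $K[X]J$. It contains $R_x$ for $x\in X$. It also contains $D_yD_x$ for $x,y\in X$. Indeed, if $g\in K[X]$ and $u\in J$, then by \eqref{eq:pleib} the element $\{gu,x,y\}$ is a $K[X]$-linear combination of
$$\{u,x,y\},\quad \langle u,x_i;x,y\rangle,\quad u\{x_i,x,y\},\quad u\langle x_i,x_j;x,y\rangle .$$
Therefore the module $\mathcal D=\bigl(\sum_{x\in X}\mathcal BD_x\bigr)\cap\bigl(\sum_{x\in X}D_x\mathcal B\bigr)$ satisfies $\mathcal D^2\subseteq\mathcal B$ and $\mathcal D^3\subseteq\mathcal D$.

Let $C$ consist of all $p$ with $R_p\in\mathcal B$ and $D_p\in\mathcal D$. It contains $1$ and $X$. The formulas
\begin{gather*}
R_{pq}=R_pR_q,\qquad D_{pq}=R_pD_q+R_qD_p=D_qR_p+D_pR_q,\\
R_{\{p,q,g\}}=\pm[[D_p,D_q],R_g],\qquad D_{\{p,q,g\}}=\pm[[D_p,D_q],D_g]
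\end{gather*}
show that $C$ is closed under products and triple brackets. So $O\subseteq C$, and by \eqref{eq:pleib} the module $C$ is closed under $\langle\ ,\ ;\ ,\ \rangle$. Thus $J\subseteq C$, and $JJ\subseteq K[X]J\cap P=J$.
\end{proof}

\subsection{Relations involving even factors.}

\begin{lemma}\label{l:move}
a) $\{J_s,O\}\subseteq J_sE$.

b) If $u\in J_s$, $\omega\in E^n$ and $\lambda$ is elementary, then
$$\lambda(u\omega)-\lambda(u)\,\omega\in J_{s+\chi(\lambda)-1}E^n+H_{n-2}.$$
In particular, $\lambda(J_sE^n)\subseteq J_{s+\chi(\lambda)}E^n+H_{n-2}$ and $\lambda(H_n)\subseteq H_n$.
\end{lemma}

\begin{proof}
a) Use induction on $s$ and, for fixed $s$, on the number of operators applied to $1$. Let $u=\lambda(v)$ and $g\in O$. If $\lambda$ is of type $\alpha$ or $\beta$, then $u=vp$ and $\{u,g\}=\{v,g\}p+v\{p,g\}$. Here $\{p,g\}$ lies in $E$ or in $(O\cap L')E$, so both terms are in $J_sE$.

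In the other two cases $v\in J_{s-1}$. If $u=\{v,b\}\{a,b\}$, then
$$\{u,g\}=\{v,b,g\}\{a,b\}+\{v,b\}\{a,b,g\}\in J_sE.$$
If $u=\{v,a,b\}$, write $\{v,a\}$ as a sum of terms $v'e$ with $v'\in J_{s-1}$, $e\in E$. Then $\{u,g\}$ is a sum of terms
$$\{v'e,b,g\}=\{v',b,g\}e+v'\{e,b,g\}+\{v',b\}\{e,g\}+\{v',g\}\{e,b\}\in J_sE.$$

b) For $\alpha$ and $\beta$ the difference is zero. For $\gamma$ and $\delta$ it equals, respectively,
$$u\{\omega,b\}\{a,b\},\qquad u\{\omega,a,b\}+\{u,a\}\{\omega,b\}+\{u,b\}\{\omega,a\}.$$
Apply a) and the inclusions $\{\omega,O\}\subseteq(O\cap L')E^{n-1}$ and $\{\omega,O,O\}\subseteq E^n+(O\cap L')^2E^{n-2}$, where negative powers of $E$ are zero.
\end{proof}

\begin{lemma}\label{l:rel}
Let $a,b,c,d\in O$ and $e\in E$.

a) Modulo $J$, the product $\{a,b\}\{c,d\}$ is alternating in $a,b,c,d$.

b) $\{a,b,b\}\{a,b\}\,e\in J$.

c) $\{a,b\}\{c,b\}\{g,g'\}\,e\in J$ if each of $g,g'$ is one of $a,b,c$.
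\end{lemma}

\begin{proof}
a) The product lies in $J$ when two adjacent arguments coincide.

b) Put $p=\{a,b\}\{c,b\}\in J$. Applying an operator $\gamma$, we get
$$\{p,d\}\{a,d\}=\{a,b,d\}\{c,b\}\{a,d\}+\{c,b,d\}\{a,b\}\{a,d\}\in J.$$
By a), the last term is in $J$, and consequently $\{a,b,d\}\{a,b\}\{d,c\}\in J$. Linearize in $d$ and set the new variable equal to $b$:
$$\{a,b,b\}\{a,b\}\{d,c\}+\{a,b,d\}\{a,b\}\{b,c\}\in J.$$
The second term is in $J$, and the brackets $\{d,c\}$ span $E$.

c) By the symmetry between $a$ and $c$, we may assume that $g=a$ and that $g'$ is $b$ or $c$. Let $e=\{d,d'\}$ with $d'\in O$. By a), modulo $J$,
$$p\{a,g'\}\{d,d'\}\equiv-\bigl(\{a,b\}\{a,d\}\bigr)\bigl(\{c,b\}\{g',d'\}\bigr)\in JJ\subseteq J.$$
\end{proof}

\section{Alternating forms and the number of even factors}

\subsection{The module $\Omega$.}

As in [16], it is helpful to think of $\{a,b\}$ as the differential form $da\wedge db$. We need a substitute for forms of degree three. Let $t$ be a new generator, and let $J^t$ be the algebra $J$ built on $X\cup\{t\}$. Define $\Omega$ as the quotient of $O\otimes E$ by the kernel of the map
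$$w\otimes e\mapsto\{w,t\}\,e+J^t .$$
Denote the class of $w\otimes e$ by $(w,e)$, and put $(a,b,c)=(a,\{b,c\})$ for $a,b,c\in O$. By Lemma \ref{l:rel}a), the symbol $(a,b,c)$ is alternating. The module $\Omega$ is graded by degree, and substitutions of odd elements for generators induce maps of the corresponding modules $\Omega$. Substituting for $t$, we get
\begin{equation}\label{eq:spec}
\sum_i(w_i,e_i)=0\ \Longrightarrow\ \sum_i\{w_i,a\}e_i\in J\quad\text{for all }a\in O.
\end{equation}
In the other direction, for $e_i,e_i'\in E$ and $a\in O$,
\begin{equation}\label{eq:contr}
\sum_ie_ie_i'\in J\ \Longrightarrow\ \sum_i\bigl((\{e_i,a\},e_i')+(\{e_i',a\},e_i)\bigr)=0 .
\end{equation}
To see this, apply $f\mapsto\{f,a,t\}$ and use \eqref{eq:pleib}. The terms $\langle e_i,e_i';a,t\rangle$ are sums of products of odd elements of degree $\ge3$, so they lie in $J^t$.

\begin{lemma}\label{l:omega}
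For any distinct $y,z\in X$, the module $\Omega$ coincides with
$$U=\sum_{v\in X\setminus\{y,z\}}(v,E).$$
\end{lemma}

\begin{proof}
Note that $U$ contains every symbol $(a,b,c)$ with an entry from $X\setminus\{y,z\}$. Let $v\in X\setminus\{y,z\}$ and $a\in O$. By \eqref{eq:spec} and \eqref{eq:contr}, the formula
$$\kappa_{v,a}(w,e)=(\{w,v,a\},e)+(\{e,a\},w,v)$$
defines a linear operator on $\Omega$. Its second term lies in $U$. We claim that $\kappa_{v,a}(U)\subseteq U$. Let $v'\in X\setminus\{y,z\}$ and $b,c\in O$. Applying \eqref{eq:contr} to $\{v',v\}\{b,c\}+\{v',b\}\{v,c\}\in J$, we obtain
$$(\{v',v,a\},b,c)+(\{b,c,a\},v',v)+(\{v',b,a\},v,c)+(\{v,c,a\},v',b)=0.$$
The last three terms lie in $U$. Hence so does the first, and the claim follows.

We prove the lemma by induction on the degree $d$ of an element of $\Omega$, for all finite sets $X$ at once. Using alternation and, twice, the equality $E=\sum_x\{O,x\}$, we see that $\Omega$ is spanned by the symbols $(w,x,x')$ with $x,x'\in X$. So it is enough to consider $(w,y,z)$, where $w$ is a Lie monomial.

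Suppose that $w$ involves only $y$ and $z$. We show by induction on $\deg w$ that $(w,y,z)=0$. This is clear in degree 1. Otherwise we may assume, by symmetry, that $w=\{w',y,a\}$ with $a\in X$ and $(w',y,z)=0$. Then $\{w',y\}\{z,t\}\in J^t$. The operator $f\mapsto\{f,a,y\}$ gives
$$\{w,y\}\{z,t\}+\{w',y\}\{\{z,t,a\},y\}\in J^t .$$
The second term is in $J^t$, so $(w,y,z)=0$.

Now let $w$ involve a generator $v\ne y,z$. By the Jacobi identity, we may assume that $w=v$ or $w=\{v,g,a,b_1,\dots,b_j\}$ with all entries in $X$. The first case is trivial. In the second, adjoin a generator $x_0$ to $X$ and apply the induction hypothesis to $(\{x_0,b_1,\dots,b_j\},y,z)$. Then substitute $\{v,g,a\}$ for $x_0$ and take the component of degree $d$. This gives an element $e\in E$ of degree $d-3$ such that
$$(w,y,z)\equiv(\{v,g,a\},e)\equiv-\kappa_{v,a}(g,e)\pmod U.$$
The element $(g,e)$ has degree $d-2$ and so lies in $U$. Hence $(w,y,z)\in U$.
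\end{proof}

\subsection{A vanishing lemma.}

\begin{definition*}
An alternating 4-linear map $\Phi$ from $O^4$ to a $K$-module is \emph{regular} if, for each fixed $w_1$, the rule $(w_2,w_3,w_4)\mapsto\Phi(w_1,w_2,w_3,w_4)$ defines a linear map on $\Omega$.
\end{definition*}

\begin{lemma}\label{l:van}
Let $Y,B_1,\dots,B_p$ be disjoint subsets of $X$ whose union omits at most three generators. Let $\Phi(a_1,\dots,a_p;w_1,\dots,w_4)$ be a multilinear map on $O^{p+4}$ that is regular in $w_1,\dots,w_4$. Suppose that $\Phi$ vanishes in each of the following cases:

(i) $w_1\in Y$;

(ii) for some $i$, $w_1\in B_i$ and either $w_2\in B_i$ or $w_2=a_i$.

\noindent Then $\Phi=0$.
\end{lemma}

\begin{proof}
We use induction on $p$. Let $p=0$. If $r=2$, then $\Omega=0$ by Lemma \ref{l:omega}. Otherwise choose distinct generators $x,y,z$ such that all the others lie in $Y$. By Lemma \ref{l:omega}, the value $\Phi(w_1,w_2,w_3,w_4)$ is a sum of values $\Phi(w_1,v,b,c)$ with $v\in X\setminus\{y,z\}$, and by (i) only $v=x$ contributes. Taking $w_1=x$, we see that $\Phi$ vanishes whenever one of its arguments is $x$. So $v=x$ does not contribute either, and $\Phi=0$.

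Let $p>0$. For $b\in B_p$ put
$$\Phi_b(a_1,\dots,a_{p-1};w_1,w_2,w_3,w_4)=\Phi(a_1,\dots,a_{p-1},w_1;\,b,w_2,w_3,w_4).$$
This map is alternating in $w_2,w_3,w_4$, and it vanishes for $w_1=w_2$ by (ii). Hence it is alternating in all four $w_i$, and it is regular because $\Phi$ is. It vanishes if $w_2\in Y\cup B_p$. For $i<p$ it vanishes if $w_2\in B_i$ and either $w_3\in B_i$ or $w_3=a_i$. By alternation, $\Phi_b$ satisfies the hypotheses for the sets $Y\cup B_p,B_1,\dots,B_{p-1}$. Thus $\Phi_b=0$.

This means that $\Phi$ vanishes whenever $w_1\in B_p$. So for each fixed $a_p$ the map $\Phi$ itself satisfies the hypotheses for $Y\cup B_p,B_1,\dots,B_{p-1}$, and $\Phi=0$.
\end{proof}

\subsection{The reduction theorem.}

\begin{theorem}\label{th:red}
If \eqref{eq:star} holds, then $P_l\subseteq H_{\max\{1,\,r-l\}}$ for all $l$.
\end{theorem}

\begin{proof}
Since $O\cap L'\subseteq J$, we have $P=\sum_nJE^n$. So it suffices to prove that
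\begin{equation}\label{eq:goal}
J_sE^n\cap P_l\subseteq H_{n-2}\qquad\text{if } n\ge2,\quad l+n>r .
\end{equation}
We use induction on $s\ge-1$, for all rings $K$ satisfying \eqref{eq:star} at once. The case $s=-1$ is trivial. For $s\ge0$ we have to consider elements $f=u\omega$ of length $l$, where
\begin{gather*}
u=\lambda_j\cdots\lambda_1(1),\qquad \textstyle\sum\chi(\lambda_i)=s,\\
\omega=\{g_1,g_1'\}\cdots\{g_{n-2},g_{n-2}'\}\cdot\{w_1,w_2\}\{w_3,w_4\},
\end{gather*}
and $g_i,g_i',w_i\in O$. Regard the class $\Phi=f+H_{n-2}$ as a function of these elements and of the parameters of the $\lambda_i$. By Lemmas \ref{l:sub}, \ref{l:rel}a) and by \eqref{eq:spec}, it is regular in $w_1,\dots,w_4$. If $r\le3$, then $\Phi=0$ by Lemma \ref{l:van} with $p=0$, $Y=\varnothing$.

Let $r\ge4$, so that $\frac13\in K$. In view of the identity
$$3\{a,b,c\}=\bigl(\{a,b,c\}+\{a,c,b\}\bigr)-\bigl(\{b,a,c\}+\{b,c,a\}\bigr),$$
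we may assume that every operator of type $\alpha$ is multiplication by some $\{a,b,b\}$. Consider the following arguments of $f$:
\begin{itemize}
\item the parameter $b$ of each operator of type $\alpha$ or $\gamma$;
\item the parameters $b,c$ of each operator of type $\beta$;
\item all the $g_i$ and $g_i'$.
\end{itemize}
The operators $\alpha,\beta,\gamma,\delta$ increase the length by $1,2,1,0$ respectively, and $u$ has length $l-n$. So the list contains
$$(l-n)+2(n-2)=l+n-4\ge r-3$$
arguments. Choose $r-3$ of them and call them \emph{marked}.

\smallskip
\emph{Step 1: the marked arguments are $x_1,\dots,x_{r-3}$.} Let $Y$ be the set of marked $g_i,g_i'$. With each operator that has marked parameters associate the set $B$ of these parameters and its parameter $a$. The function $\Phi$ is linear in each such $a$. We check the hypotheses of Lemma \ref{l:van}.

If $w_1$ equals $g_i$ or $g_i'$, then $\{g_i,g_i'\}\{w_1,w_2\}\in J$ and $f\in H_{n-2}$. This proves (i).

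To prove (ii), put $u_i=\lambda_i\cdots\lambda_1(1)$ and $s_i=\chi(\lambda_1)+\dots+\chi(\lambda_i)$. Suppose that $w_1,w_2$ are parameters of an operator $\lambda_i$ of type $\alpha$, $\beta$ or $\gamma$. Then
\begin{equation}\label{eq:low}
u_i\omega\in J_{s_i-1}E^n+H_{n-2}.
\end{equation}
Indeed, for types $\alpha$ and $\beta$, Lemma \ref{l:rel}b),c) gives $u_i\{w_1,w_2\}\{w_3,w_4\}\in J$, so $u_i\omega\in H_{n-2}$. For type $\gamma$, the element $u_i\{w_1,w_2\}$ is zero or equals $\pm\{u_{i-1},b\}\{a,b\}^2$. It lies in $J_{s_i-1}E$ by Lemma \ref{l:move}a), since multiplication by $\{a,b\}^2$ is an operator of type $\beta$.

By Lemma \ref{l:move}b) applied to $\lambda_{i+1}$, relation \eqref{eq:low} for the index $i$ implies the same relation for $i+1$. Hence $f=u_j\omega\in J_{s-1}E^n+H_{n-2}$. Taking the component of length $l$ and using the induction hypothesis, we get $f\in H_{n-2}$. This proves (ii).

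Lemma \ref{l:van} now shows that $f\in H_{n-2}$ for all values of the unmarked arguments.

\smallskip
\emph{Step 2: the marked arguments are arbitrary $b_1,\dots,b_{r-3}\in O$.} Extend the scalars to $K'=K[\tau]/(\tau^{2r})$. Consider the substitution
$$\varphi\colon\ x_i\mapsto x_i+\tau b_i\quad(i\le r-3),\qquad x_i\mapsto x_i\quad(i>r-3).$$
It is the identity modulo $\tau$, so it is bijective on $O\otimes K'$. Apply Step 1 over $K'$, taking for the unmarked arguments the preimages of their given values, and then apply $\varphi$. Displaying only the marked arguments, we obtain
$$f(x_1+\tau b_1,\dots,x_{r-3}+\tau b_{r-3})\in\bigoplus_{i<2r}\tau^iH_{n-2}.$$
The function $f$ is homogeneous of degree 1 or 2 in each marked argument. If $q<2r$ is the sum of these degrees, then the coefficient of $\tau^q$ on the left is $f(b_1,\dots,b_{r-3})$. So this element lies in $H_{n-2}$, and \eqref{eq:goal} is proved.
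\end{proof}

\section{The product theorem for algebras of rank $r$}

\subsection{The inclusion.}

\begin{lemma}\label{l:lift}
Assume \eqref{eq:star}. Let $f\in F_r$ be a product of $l\ge1$ homogeneous elements of $L'$ of total degree $d$. Then $f\in T^{(\nu)}$, where
$$\nu=\nu(d,l)=\min\Bigl\{d-l+1,\ 2\Bigl\lceil\frac{d-r}2\Bigr\rceil+2\Bigr\}.$$
\end{lemma}

\begin{proof}
By the PBW theorem for $L'$, a linear combination of products of at most $l$ elements of $L'$ has a leading term in $P_l$. This term is zero exactly when the combination can be written with at most $l-1$ factors.

By Theorem \ref{th:red}, the leading term of $f$ is a linear combination of elements $ue_1\cdots e_n$ of degree $d$ and length $l$ with $n\le\max\{1,r-l\}$. Here the $e_i\in E$ are homogeneous, and $u$ is obtained from $1$ by operators $\alpha$, $\delta$ and \eqref{eq:lin} with homogeneous parameters. Perform the same operations in $F_r$, with commutators in place of Poisson brackets. We obtain an element $\tilde u$ of the subalgebra generated by $L'$, whose leading term is $u$.

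We claim that $\tilde u\in T^{(w)}$, where $w=\deg u-(l-n)+1$ is its weight, and that $w$ is odd. Write $|a|$ for the degree of a parameter $a$. If $g\in T^{(m)}$, then Lemma \ref{l:odd}a),b) and identity \eqref{eq:leib} give
\begin{gather*}
g[a,b,c]\in T^{(m+|a|+|b|+|c|-1)},\qquad [g,a,b]\in T^{(m+|a|+|b|)},\\
[g,b][a,b']+[g,b'][a,b]\in T^{(m+|a|+|b|+|b'|-1)},\\
g\bigl([a,b][c,b']+[a,b'][c,b]\bigr)\in T^{(m+|a|+|c|+|b|+|b'|-2)}.
\end{gather*}
(The fourth inclusion follows from the third and Lemma \ref{l:odd}b).) In each case the index and the weight grow by the same even number, which proves the claim.

Now apply Lemma \ref{l:odd}c) to $\tilde ue_1\cdots e_n$. If $n\le1$, this element lies in $T^{(d-l+1)}$. If $2\le n\le r-l$, it lies in $T^{(d-l-n+2)}$. The latter index equals $w+\sum\deg e_i-2n+1$, so it is even, and it is at least $d-r+2$. In both cases $\tilde ue_1\cdots e_n\in T^{(\nu)}$.

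Thus, modulo $T^{(\nu)}$, the element $f$ is a combination of products of degree $d$ with fewer than $l$ factors from $L'$. For $l=1$ this combination is zero. Since $\nu(d,l')\ge\nu(d,l)$ for $l'<l$, induction on $l$ completes the proof.
\end{proof}

\begin{theorem}\label{th:main}
Let $\frac13\in K$ or $r\le3$. Then in $F_r$, and hence in every associative $K$-algebra with $r$ generators,
$$T^{(m_1)}\cdots T^{(m_k)}\subseteq T^{(N)},\qquad N=M+2-\max\{k+1,\rho\},$$
where $\rho$ is the largest integer $\le\min\{r,k+\varepsilon\}$ of the same parity as $M$.
\end{theorem}

\begin{proof}
Note that $k+\varepsilon\equiv M\pmod2$. If $k+\varepsilon\le r$, then $\rho=k+\varepsilon$ and the statement is Lemma \ref{l:odd}c). Otherwise $M-\rho=2\lceil(M-r)/2\rceil$, so that $N=\nu(M,k)$. By Lemma \ref{l:wt}, it suffices to consider products of $l\ge k$ homogeneous elements of $L'$ of total degree $d$ with $d-l\ge M-k$. For them $d\ge M$, whence $\nu(d,l)\ge\nu(M,k)$. It remains to apply Lemma \ref{l:lift}.
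\end{proof}

\subsection{Sharpness.}

The examples in [7], [8] are built from tensor products of algebras of Grassmann type. In order to save generators we use a Clifford algebra instead.

\begin{theorem}\label{th:sharp}
Let $K$ be arbitrary, and let $\Pi=T^{(m_1)}\cdots T^{(m_k)}\subseteq F_r$.

a) If $2$ is not nilpotent in $K$, or if $\rho\le k+2$, then $\Pi\not\subseteq T^{(N+1)}$.

b) If $\rho\ge k+2$, then $\Pi\not\subseteq T^{(M-k+1)}$.
\end{theorem}

\begin{proof}
Let $\rho\le k+1$, so that $N=M-k+1$. The product of the commutators $[x_1,x_2,\dots,x_2]$ of degrees $m_1,\dots,m_k$ has a nonzero leading term in $P_k$. Hence it is not in $W^{(N+1)}$, and a fortiori not in $T^{(N+1)}$.

Let $\rho\ge k+2$, so that $N=M+2-\rho$. Write $\rho-(k-\varepsilon)=2q$. Then $q$ is an integer and $2\le q\le\varepsilon$. We construct a multigraph without loops on the vertices $1,\dots,2q$, with $\varepsilon$ edges and with all degrees odd. Take the edges $(3,4),\dots,(2q-1,2q)$ and add the edges of a walk of length $\varepsilon-q+1$ from $1$ to $2$ in the triangle with vertices $1,2,3$.

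Assign these edges $(a_i,b_i)$ to the even numbers $m_i$. To the $k-\varepsilon$ odd numbers $m_i$ assign the pairs $(a_i,b_i)=(2q+1,1),\dots,(\rho,1)$. Put
$$f=\prod_{i=1}^k[x_{a_i},\underbrace{x_{b_i},\dots,x_{b_i}}_{m_i-1}]\in\Pi .$$

Let $C$ be the algebra over the polynomial ring $K[h]$ with generators $\xi_1,\dots,\xi_r$ and relations $\xi_i^2=h$, $\xi_i\xi_j=-\xi_j\xi_i$ $(i\ne j)$. The products of distinct $\xi_i$ in increasing order form its $K[h]$-basis. Since $C/hC$ is a Grassmann algebra, $[C,C,C]\subseteq hC$. So the homomorphism $x_i\mapsto\xi_i$ takes $T^{(2j+1)}$ into $h^jC$. In particular, it takes $T^{(N+1)}$ into $h^{(M-\rho)/2+1}C$. The $i$-th factor of $f$ goes to $2^{m_i-1}\xi_{a_i}\xi_{b_i}^{m_i-1}$. Each of $\xi_1,\dots,\xi_\rho$ occurs in the product an odd number of times, so
\begin{equation}\label{eq:val}
f\mapsto\pm2^{M-k}h^{(M-\rho)/2}\xi_1\cdots\xi_\rho .
\end{equation}
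If $2$ is not nilpotent, then $f\notin T^{(N+1)}$. Since $M-k+1\ge N+1$, this proves both a) and b) in that case.

Suppose that $2$ is nilpotent and $f\in T^{(M-k+1)}$. Then the same holds over a residue field of $K$, and hence over $\mathbb Z/2\mathbb Z$. So over $\mathbb Z$ we have $f=g+2g'$ with $g\in T^{(M-k+1)}$. The module $W^{(M-k+1)}$ is a direct summand containing $f$ and $g$, so it contains $g'$. In the algebra $C$ over $\mathbb Z$, a Lie monomial of degree $m$ is divisible by $2^{m-1}$. Therefore the image of $2g'$ is divisible by $2^{M-k+1}$, while that of $g$ is divisible by $h^{(M-\rho)/2+1}$. This contradicts \eqref{eq:val} and proves b). For $\rho=k+2$ statements a) and b) coincide.
\end{proof}

\begin{corollary}\label{c:noloss}
Assume \eqref{eq:star}. The inclusion
$$T^{(m_1)}\cdots T^{(m_k)}\subseteq T^{(m_1+\dots+m_k-k+1)}$$
holds in $F_r$ if and only if $k\ge r-1$, or $\varepsilon\le1$, or $k=r-2$ and $\varepsilon$ is odd.
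\end{corollary}

\begin{proof}
By Theorems \ref{th:main} and \ref{th:sharp}b), the inclusion is equivalent to $\rho-k\le1$. The number $\rho-k$ is the largest integer $\le\min\{r-k,\varepsilon\}$ of the same parity as $\varepsilon$.
\end{proof}

\begin{corollary}
Let $K$ be arbitrary, $r\ge4$, and let $m,n\ge2$ be even. Then $T^{(m)}T^{(n)}\not\subseteq T^{(m+n-1)}$ in $F_r$.
\end{corollary}

This is Theorem \ref{th:sharp}b) with $k=2$, $\rho=4$. For $r\ge m+n$ it was proved in [7].

\begin{remark}
For $r\ge5$ the condition $\frac13\in K$ cannot be dropped from Theorem \ref{th:main}, because $[x_1,x_2,x_3][x_4,x_5]\notin T^{(4)}$ over $\mathbb Z$ and in characteristic 3 (see [17], [8]). Over fields we leave the optimal index undetermined in two cases: characteristic 3 with $r\ge4$, and characteristic 2 with $\rho\ge k+3$. In the second case it lies between $M+2-\rho$ and $M-k$.
\end{remark}

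\section{Applications to the algebras $F_r^{(n)}$}

In this section $\frac16\in K$, $n\ge3$ and $q=\lfloor r/2\rfloor$.

\subsection{The commutator ideal.}

\begin{theorem}\label{th:index}
The nilpotency index of the commutator ideal of $F_r^{(n)}$ is
$$\max\{n-1,\ \lceil n/2\rceil+q-1\}.$$
\end{theorem}

\begin{proof}
For $m_1=\dots=m_k=2$ we have $\rho=2\min\{k,q\}$. By Theorems \ref{th:main} and \ref{th:sharp}, the largest $N$ with $(T^{(2)})^k\subseteq T^{(N)}$ is
\begin{equation}\label{eq:twos}
N=\min\bigl\{k+1,\ 2+2\max\{0,k-q\}\bigr\}.
\end{equation}
It is at least $n$ exactly when $k\ge n-1$ and $2(k-q)+2\ge n$.
\end{proof}

\begin{remark}
Formula \eqref{eq:twos} differs from the one conjectured at the end of \S5 of [9]. For $r=k=4$ the conjecture predicts $N=4$, whereas $(T^{(2)})^4\subseteq T^{(5)}$ in $F_4$.
\end{remark}

\subsection{Identities and weight.}

\begin{theorem}\label{th:weight}
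The inclusion $W^{(w)}\subseteq T^{(n)}$ holds in $F_r$ if and only if
$$w\ge w_0:=\max\{n,\ 2\lceil n/2\rceil+q-2\}.$$
\end{theorem}

\begin{proof}
Let $w\ge w_0$. By Lemma \ref{l:wt}b), it suffices to consider a product of homogeneous elements of $L'$ of degrees $m_1,\dots,m_k$ with $M-k+1\ge w$. It lies in $T^{(N)}$. If $\rho\le k+1$, then $N\ge w\ge n$. Otherwise $N=M+2-\rho$ is even. Since $\rho-k\le\min\{k,r-k\}\le q$, we have
$$N\ge w+1-q\ge2\lceil n/2\rceil-1,$$
and so $N\ge n$.

Conversely, $W^{(n-1)}\not\subseteq T^{(n)}$ by Lemma \ref{l:wt}a). If $w_0>n$, take $k=q$ even numbers $m_i\ge2$ with sum $M=2q+2\lceil n/2\rceil-4$. The product of the ideals $T^{(m_i)}$ lies in $W^{(w_0-1)}$. For it $\rho=2q$ and $N=2\lceil n/2\rceil-2<n$. By Theorem \ref{th:sharp}, it is not contained in $T^{(n)}$.
\end{proof}

\begin{corollary}
The PBW basis elements of weight less than $n$ form a basis of $F_r^{(n)}$ if and only if $r\le3$, or $r\le5$ and $n$ is even.
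\end{corollary}

Indeed, the property in question means that $T^{(n)}=W^{(n)}$, that is, $w_0=n$. For $r\le3$ this is Theorem 2 of [10].

\section*{References}

\begin{enumerate}

\item S.A. Jennings, On rings whose associated Lie rings are nilpotent, \textit{Bull. Amer. Math. Soc.}, \textbf{53} (1947), 593--597.

\item V.N. Latyshev, On the finiteness of the number of generators of a T-ideal with an element $[x_1,x_2,x_3,x_4]$, \textit{Sibirsk. Mat. Zh.}, \textbf{6}:6 (1965), 1432--1434.

\item R.K. Sharma, J.B. Srivastava, Lie ideals in group rings, \textit{J. Pure Appl. Algebra}, \textbf{63} (1990), 67--80.

\item A. Bapat, D. Jordan, Lower central series of free algebras in symmetric tensor categories, \textit{J. Algebra}, \textbf{373} (2013), 299--311.

\item A.V. Grishin, S.V. Pchelintsev, On the centres of relatively free associative algebras with a Lie nilpotency identity, \textit{Sb. Math.}, \textbf{206}:11 (2015), 1610--1627.

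\item G. Deryabina, A. Krasilnikov, On some products of commutators in an associative ring, arXiv:1812.03585.

\item G. Deryabina, A. Krasilnikov, Products of commutators in a Lie nilpotent associative algebra, \textit{J. Algebra}, \textbf{469} (2017), 84--95.

\item G. Deryabina, A. Krasilnikov, Products of several commutators in a Lie nilpotent associative algebra, arXiv:1610.03136.

\item R.R. Dangovski, On the maximal containments of lower central series ideals, arXiv:1509.08030.

\item S.V. Pchelintsev, Relatively free associative algebras of ranks 2 and 3 with Lie nilpotency identity and systems of generators for some T-spaces, arXiv:1801.07771.

\item S.V. Pchelintsev, Relatively free associative Lie nilpotent algebras of rank 3, \textit{Sib. \`Elektron. Mat. Izv.}, \textbf{16} (2019), 1937--1946.

\item N. Bourbaki, \textit{Lie Groups and Lie Algebras, Chapters 1--3}, Springer, 1989.

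\item M. Kapranov, Noncommutative geometry based on commutator expansions, \textit{J. Reine Angew. Math.}, \textbf{505} (1998), 73--118.

\item C.W.G. Dias Jr., A. Krasilnikov, On Lie nilpotent associative algebras, arXiv:1709.05728.

\item E. Hristova, On the $\mathrm{GL}(n)$-module structure of Lie nilpotent associative relatively free algebras, arXiv:2209.10180.

\item B. Feigin, B. Shoikhet, On $[A,A]/[A,[A,A]]$ and on a $W_n$-action on the consecutive commutators of free associative algebras, \textit{Math. Res. Lett.}, \textbf{14} (2007), 781--795.

\item A. Krasilnikov, The additive group of a Lie nilpotent associative ring, \textit{J. Algebra}, \textbf{392} (2013), 10--22.

\end{enumerate}

\end{document}
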